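# Functoriality of Betti structures by twisted de Rham complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mochizuki's functoriality theorem for holonomic $\mathcal D$-modules with Betti structure. We characterize Betti structures by a Galois symmetry of the de Rham complexes twisted by meromorphic flat connections. The push-forward theorem is obtained for all proper morphisms.

## 1. Introduction

In this paper, we reprove the main results of T. Mochizuki's memoir [M2]. Fix a subfield $K\subset\mathbb C$. A *pre-$K$-holonomic* module is a holonomic $\mathcal D$-module $M$ with a $K$-perverse sheaf $F$ and an isomorphism $F\otimes\mathbb C\simeq\operatorname{DR}M$. For regular $M$, such data are preserved by all standard functors, by the Riemann–Hilbert correspondence. For irregular $M$, they ignore the Stokes structure. Mochizuki singled out the right class, the *$K$-holonomic* modules, by an induction on the support which we recall in §2.5.

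His proof of functoriality uses a theory of good holonomic modules, sheaves of Nilsson type functions, a push-forward theorem on real blow ups, and a simultaneous induction on three statements. One can also study $K$-structures through the enhanced ind-sheaves of [DK], as in [BHHS] and [Ho]. We shall use neither theory. The real blow up enters only through the classical facts on which the definition itself rests.

### 1.1. Main goal

A $\mathcal D$-linear map of pre-$K$-holonomic modules is called *rational* if it is compatible with the $K$-perverse sheaves.

**Theorem 1.1.** *Let $X$ be a complex manifold, $M$ a $K$-holonomic module on $X$, and $V$ a meromorphic flat connection on $(X,D)$ with a good $K$-structure.*

1. *Among pre-$K$-holonomic modules, the $K$-holonomic ones are stable under finite direct sums, subobjects, quotients, duality and external products. In particular, they form an abelian category.*
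2. *$V$ and $V_!$ are $K$-holonomic for their canonical structures.*
3. *For any proper morphism $f:X\to Y$, all $f^i_\dagger M$ are $K$-holonomic.*
4. *$M\otimes V$ has a unique $K$-Betti structure extending the tensor product structure on $X\setminus D$. It is functorial in $M$ and $V$. In particular, $M(*D)$ has a unique $K$-Betti structure for which $M\to M(*D)$ is rational.*

**Theorem 1.2.** *On smooth quasi-projective varieties, the bounded derived categories of $K$-holonomic modules carry functors $\mathbf D$, $f_*$, $f_!$, $f^*$, $f^!$, $\otimes$ and $R\mathcal Hom$ which lift those for algebraic holonomic $\mathcal D$-modules.*

These are the theorems of [M2, §1.4], where $f$ in (3) is assumed projective.

### 1.2. Outline

For $\sigma\in\operatorname{Aut}(\mathbb C/K)$, a meromorphic flat connection $N$ has a conjugate $N^\sigma$, obtained by conjugating its Stokes data. We call $M$ *admissible* if the action of $\sigma$ on $\operatorname{DR}M$ extends to natural maps
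$$\operatorname{DR}(M\otimes N)\longrightarrow\operatorname{DR}(M\otimes N^\sigma)$$
for all $N$, together with their versions for $!$-extensions. This condition passes to proper push-forwards by the projection formula.

We prove that admissible means $K$-holonomic. There are two points. First, the extension is unique, because local de Rham classes can be killed by adjoining primitives (§4). Second, admissibility detects the Stokes structure: for a connection $W$, take $N=W^\vee$ and follow the identity of $W$ (§5.3).

### 1.3. Sources of the ideas

Galois conjugation is applied to Stokes data in [BHHS] and [Ho]. Exponential twists detect Stokes filtrations in [M2, §6.1] and [DK]; we allow all twists, so that we can stay on $X$. Lemma 4.2 is a local analytic variant of the effaceability arguments of Beilinson [B1] and Nori [N]. We use Beilinson's gluing [B2] throughout. The passage from Theorem 1.1 to Theorem 1.2 is the formal method of [B1] and [Sai2], as it is in [M2].

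## 2. Preliminary

### 2.1. Notation and words

We use the basic theory of holonomic modules [Ka] freely. The functor $\operatorname{DR}$ to perverse sheaves is exact and faithful. Hypersurfaces may be empty.

The functors $M(*D)$ and $M(!D)=\mathbf D((\mathbf DM)(*D))$ are exact. The first module has no nonzero submodule supported on $D$, and the second has no such quotient.

A *connection* on $(X,D)$ is a coherent $\mathcal O_X(*D)$-module $V$ with a flat connection; $D$ is part of the data. It is holonomic and locally projective over $\mathcal O_X(*D)$, hence $\mathcal O_X$-flat [Mal]. We write $L(V)$ for its local system on $X\setminus D$, and $V^\vee$ for the dual connection. We put $V_!=V(!D)=\mathbf D(V^\vee)$ and $V_{\min}=\operatorname{Im}(V_!\to V)$.

For a connection $N$ with poles on $D$, we have exact functors of $M$:
$$T_*(M,N)=M\otimes N,\qquad T_!(M,N)=(M\otimes N)(!D).$$

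Let $f$ be proper on $\operatorname{Supp}M$. The modules $f^i_\dagger M$ are holonomic, because good filtrations exist globally [Mal]. The functors $f_\dagger$, $\mathbf D$ and $\operatorname{DR}$ commute compatibly [Sai1]. For a connection $N$ on the target, the projection formula and duality give
$$T_\star(f^i_\dagger M,N)\simeq f^i_\dagger T_\star(M,f^*N)\qquad(\star=*,!).\tag{2.1}$$
Here $f^*N=0$ on any component that is mapped into the poles.

### 2.2. Beilinson's construction

Let $D=g^{-1}(0)$. Consider the regular connection on $(\mathbb C,0)$ whose local system consists of the polynomials of degree $<m$ in $(\log t)/2\pi i$. Let $I_m$ be its pull back by $g$. It has a $\mathbb Q$-structure. Differentiation of polynomials gives a surjection $I_{m+1}\to I_m$, and an endomorphism $s$ of $I_m$ with kernel and cokernel $\mathcal O(*D)$.

By the key lemma of [B2], the kernel and the cokernel of
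$$T_!(M,I_m)\longrightarrow T_*(M,I_m)$$
are locally killed by a power of $s$ independent of $m$. Let $P_m(M)$ be the image. For large $m$, it follows that:

- **(B1)** The inclusion $M(*D)\to T_*(M,I_m)$ lands in $P_m(M)$.
- **(B2)** The surjection $T_!(M,I_m)\to M(!D)$ factors through $P_m(M)$, and $M(!D)=P_m(M)/sP_m(M)$.

For large $m$, the maximal extension is
$$\Xi=\operatorname{Ker}\bigl(T_!(M,I_{m+1})\to T_*(M,I_m)\bigr).$$
The map $M(!D)\to M(*D)$ factors as an injection into $\Xi$ followed by a surjection. Put $E_g=\Xi\times_{M(*D)}M$. The vanishing cycle module is $\phi_gM=E_g/M(!D)$. We have
$$E_g=\Xi\times_{\Xi/M(!D)}\phi_gM,\qquad M=E_g/\operatorname{Ker}\bigl(\Xi\to M(*D)\bigr).\tag{2.2}$$
Thus $\phi_gM$ is a subquotient of $\Xi\oplus M$, and $M$ is a subquotient of $\Xi\oplus\phi_gM$.

### 2.3. Galois action

Put $G=\operatorname{Aut}(\mathbb C/K)$. Its fixed field is $K$. Hence a $G$-stable subspace of $K^r\otimes\mathbb C$ is defined over $K$, as its reduced echelon basis shows.

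For a $K$-perverse sheaf $F$, each $\sigma\in G$ acts $\sigma$-linearly on $F\otimes\mathbb C$. For constructible complexes, $R\mathcal Hom$ commutes with extension of scalars. Therefore a morphism $F_1\otimes\mathbb C\to F_2\otimes\mathbb C$ is defined over $K$ if and only if it commutes with $G$.

### 2.4. Good meromorphic flat bundles

Suppose that $D$ is normal crossing, and put $n=\dim X$. Let $\pi:\widetilde X\to X$ be the real blow up along the components of $D$. Let $\mathcal A^{\rm mod}$ and $\mathcal A^{\rm rd}$ be the sheaves of holomorphic functions with moderate growth and with rapid decay. The local system $L=L(V)$ extends to $\widetilde X$.

An *adapted frame* $(v_i,a_i)$ of $V$ at a point of $\widetilde X$ consists of a local basis $v_i$ of $L$ and ramified meromorphic functions $a_i$, such that the sections $e^{-a_i}v_i$ form a basis of $\mathcal A^{\rm mod}\otimes V$.

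We use the following results, which [M2] also takes as known.

- **(G1)** Any connection $V$, with an arbitrary pole hypersurface $D$, locally has a *resolution*. This is a projective modification $\lambda$ with smooth source, an isomorphism off $D$, such that $\lambda^{-1}(D)$ is normal crossing and $\lambda^*V$ is good [Ke, Theorem 8.2.2].
- **(G2)** A good $V$ has adapted frames at all points, with the $a_i$ among its irregular values. Its Stokes filtration is $L_{\le a}=\{v\mid e^{-a}v\text{ is moderate}\}$. Taking Stokes filtrations is an equivalence from good connections to local systems with a good Stokes structure ([M1], [Sab2, Chapter 12]).
- **(G3)** For good $V$, the de Rham complexes with coefficients in $\mathcal A^{\rm mod}$ and $\mathcal A^{\rm rd}$ resolve the subsheaves $L^{\rm mod}$ and $L^{\rm rd}$ of $L$ defined by the same growth conditions ([Hi], [Sab2, Chapter 12]).

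Goodness passes to direct summands and to pull backs by maps of normal crossing pairs. So finitely many connections have a common resolution, which may be chosen to dominate any given ones.

We have $R\pi_*\mathcal A^{\rm mod}=\mathcal O(*D)$, and $R\pi_*\mathcal A^{\rm rd}$ is the Dolbeault complex of the forms flat along $D$ [Sab1, §II.1.1]. By [Me], $R\mathcal Hom_{\mathcal D}(V^\vee,\mathcal O_{\widehat D})=0$. Hence $\operatorname{DR}V_!=R\mathcal Hom_{\mathcal D}(V^\vee,\mathcal O)[n]$ is the complex of $V$-valued forms flat along $D$, and its duality with $\operatorname{DR}V^\vee$ is the wedge product. For good $V$, we obtain
$$\operatorname{DR}V=R\pi_*L^{\rm mod}[n],\qquad\operatorname{DR}V_!=R\pi_*L^{\rm rd}[n].\tag{2.3}$$
The map $V_!\to V$ corresponds to $L^{\rm rd}\subset L^{\rm mod}$. The duality comes from the pairing of $L^{\rm rd}$ with $(L^\vee)^{\rm mod}$.

A $K$-structure on $L(V)$ is *good* if the Stokes filtrations on the resolutions of $V$ are defined over $K$. Then (2.3) and $R\lambda_*$ give the *canonical* pre-$K$-Betti structures of $V$ and $V_!$.

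### 2.5. $K$-Betti structure

Let $M$ be pre-$K$-holonomic near a point $x$, with support of dimension $k$ at $x$. A *cell* of $M$ consists of:

- a projective morphism $\nu:Z\to X$ from a $k$-dimensional manifold;
- a hypersurface $H=g^{-1}(0)$ such that $\nu^{-1}(H)$ and $H\cap\operatorname{Supp}M$ have dimension $<k$, and $\nu$ is an embedding off $\nu^{-1}(H)$;
- a connection $V$ on $(Z,\nu^{-1}(H))$ with $M(*H)\simeq\nu_\dagger V$.

Cells exist by resolution of singularities. A cell is a *$K$-cell* if the induced $K$-structure of $V$ is good and the maps $\nu_\dagger V_!\to M\to\nu_\dagger V$ are rational. In that case, the canonical structures for $V\otimes\nu^*I_m$ make $\Xi$ and $\phi_gM$ pre-$K$-holonomic, and (2.2) holds rationally.

If $k=0$, every such $M$ is *$K$-holonomic* at $x$. For $k>0$, the definition in [M2, §7.2] asks for a $K$-cell such that $\phi_gM$ is $K$-holonomic at $x$ for this cell and all its dominant refinements, with any choice of $g$. We only need that this condition is implied by (a) and implies (b):

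- (a) Every cell is a $K$-cell and has $K$-holonomic $\phi_gM$.
- (b) Some $K$-cell has $K$-holonomic $\phi_gM$.

If $M$ is $K$-holonomic at all points, its $K$-perverse sheaf is called a *$K$-Betti structure*.

## 3. Conjugates of meromorphic flat connections

### 3.1. Construction

Fix $\sigma\in G$. A *conjugate* of a connection $V$ on $(X,D)$ is a connection $V^\sigma$ on $(X,D)$ with a $\sigma$-linear isomorphism $\iota:L(V)\to L(V^\sigma)$ satisfying the following condition. Locally on $X$, there is a resolution such that, at each point of its real blow up, $V$ has an adapted frame $(v_i,a_i)$ for which $(\iota v_i,a_i)$ is an adapted frame of $V^\sigma$.

**Lemma 3.1.** *Conjugates exist, are functorial, and are unique up to a unique isomorphism. They commute with tensor products, duals, pull backs and enlargement of the poles.*

*Proof.* Each listed operation carries adapted frames to adapted frames on suitable resolutions. Hence it carries conjugates to conjugates.

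A flat section $\sum c_iv_i$ is moderate, or of rapid decay, exactly when each $e^{a_i}$ with $c_i\ne0$ is so. Thus $\iota$ preserves both conditions. Morphisms $V\to V'$ are the moderate flat sections of $V^\vee\otimes V'$, so we obtain functoriality and uniqueness.

If $V$ is good, extend the scalars of its Stokes structure by $\sigma$, keeping the irregular values. By (G2), the result comes from a good connection $V^\sigma$. The image under $\iota$ of a frame as in (G2) splits the Stokes filtration of $V^\sigma$. It therefore differs from an adapted frame by a constant filtered automorphism, so it is adapted. In general, we push forward from local resolutions and glue by uniqueness. ∎

**Lemma 3.2.** *A $K$-structure of $V$ is good if and only if, for every $\sigma\in G$, the map $u_\sigma=\sigma\circ\iota^{-1}:L(V^\sigma)\to L(V)$ comes from a morphism of connections.*

*Proof.* On any resolution, (G2) shows that $u_\sigma$ comes from such a morphism exactly when $\sigma$ preserves the Stokes filtrations. Apply §2.3. ∎

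In that case $u_\sigma$ is an isomorphism, by which we identify $V^\sigma$ with $V$. In particular, $I_m^\sigma=I_m$. By the two lemmas, good $K$-structures are preserved by the operations in Lemma 3.1.

### 3.2. De Rham complexes

Applying (2.3) and $R\lambda_*$ to $\iota$, we locally obtain $\sigma$-linear isomorphisms
$$c_V:\operatorname{DR}V\to\operatorname{DR}V^\sigma,\qquad c_{V!}:\operatorname{DR}V_!\to\operatorname{DR}V^\sigma_!.$$
If $V$ has a good $K$-structure, they are the action of $\sigma$ for the canonical structures.

**Lemma 3.3.** *These maps do not depend on the resolution. They commute with morphisms of connections, with $V_!\to V$, and with $V\to V(*D')$ and $V(*D')_!\to V_!$ for $D'\supset D$. Moreover, $c_{V\boxtimes V'}=c_V\boxtimes c_{V'}$, and $c_{V!}$ is the inverse transpose of $c_{V^\vee}$.*

*Proof.* Pull back of forms, wedge product and morphisms of connections act on the moderate de Rham complexes of suitable resolutions. By (G3), these actions are determined by their effect on flat sections, where they commute with $\iota$. This proves the assertions concerning $c_V$ alone.

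The map $\iota$ respects the pairing of $L^{\rm rd}$ with $(L^\vee)^{\rm mod}$. Hence $c_{V!}$ is the inverse transpose of $c_{V^\vee}$, and its properties follow by transposition. Finally, $\iota$ commutes with $L^{\rm rd}\subset L^{\rm mod}$. ∎

## 4. A rigidity property

### 4.1. Statement

A *test* $(D,N)$ is a connection $N$ with poles on $D$, defined on an open subset of $X$. The *standard morphisms* are:

- those induced on $T_\star(M,-)$ by morphisms of tests with the same poles;
- $T_!(M,N)\to T_*(M,N)$;
- $T_*(M,N)\to T_*(M,N(*D'))$ and $T_!(M,N(*D'))\to T_!(M,N)$, for $D'\supset D$.

Let $M$ and $M'$ be holonomic. A *$\sigma$-system* from $M$ to $M'$ is a family of $\sigma$-linear morphisms of perverse sheaves
$$\theta^\star_N:\operatorname{DR}T_\star(M,N)\longrightarrow\operatorname{DR}T_\star(M',N^\sigma)\qquad(\star=*,!),$$
given for all tests, which commute with restrictions and with the standard morphisms. Its *base* is the map $\operatorname{DR}M\to\operatorname{DR}M'$ attached to $(\emptyset,\mathcal O)$. Off $D$, the test $N$ is locally trivial, so naturality shows that $\theta^\star_N$ is the base tensored with $\iota$.

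**Theorem 4.1.** *Suppose that the base of a $\sigma$-system vanishes off a hypersurface $H$. Then $\theta^\star_N=0$ for all tests whose poles contain $H$. In particular, a $\sigma$-system is determined by its base.*

### 4.2. Adjoining primitives

**Lemma 4.2.** *Let $W$ be a connection near $0\in\mathbb C^k$. Near $0$, it embeds in a connection $W_1$, possibly with more poles, such that*
$$\mathcal H^j(\operatorname{DR}W)_0\longrightarrow\mathcal H^j(\operatorname{DR}W_1)_0$$
*is zero for all $j>-k$.*

*Proof.* We may assume that $0$ is a pole. Choose coordinates $(t,y)$ such that the $t$-axis meets the poles only at $0$. For a small polydisc $Y$ in the variables $y$, the connection $W$ has no pole on the product of $Y$ with an annulus in $t$. Using Deligne's extension outside the annulus, we extend $W$ to $\mathbb P^1\times Y$ with one further pole $t=\infty$, which is regular.

Let $p$ be the projection to $Y$, and put $P=p_*W$. It is a $\mathcal D_Y$-module with a commuting operator $\partial_t$. Since $W$ is a union of $\mathcal O$-coherent sheaves and is localized along $t=\infty$, we have $R^1p_*W=0$. We deduce three facts.

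1. $P/\partial_tP=p^0_\dagger W$ is holonomic.
2. For a fixed $t_0$ in the annulus, the restriction $\varepsilon:P\to W_0:=W|_{t=t_0}$ is a surjection onto a flat bundle.
3. Every class in $\mathcal H^j(\operatorname{DR}W)_0$ is represented by a closed form with coefficients in $P$.

For (3), note that such forms compute the hypercohomology of $\operatorname{DR}W$ on $\mathbb P^1\times\{0\}$. On this line, the complex is locally constant on $\mathbb C^*$, and is the full direct image across $\infty$. So its hypercohomology equals its stalk cohomology at $0$.

On $\mathbb C\times Y$, consider $W\oplus p^*P$, and write $\int w$ for the section $1\otimes w$ of $p^*P$. We make the sum a $\mathcal D$-module containing $W$ by the rules
$$\partial_t{\textstyle\int}w=w,\qquad\partial_{y_i}{\textstyle\int}w={\textstyle\int}\partial_{y_i}w.$$
For $u\in P$, put $\kappa(u)=\int\partial_tu-u$. The map $\kappa$ is $\mathcal D_Y$-linear, and $\partial_t\kappa(u)=0$. Let $W'$ be the quotient of $W\oplus p^*P$ by the image of $p^*\operatorname{Ker}\varepsilon$ under $\kappa$.

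The operator $\partial_t$ is injective on $\operatorname{Ker}\varepsilon$, by uniqueness for ordinary differential equations. Hence we have an exact sequence
$$0\longrightarrow W\longrightarrow W'\longrightarrow p^*\bigl(P/\partial_t\operatorname{Ker}\varepsilon\bigr)\longrightarrow0.$$
By (1) and (2), $W'$ is holonomic.

Let $\omega=dt\wedge\alpha+\beta$ be a closed form of positive degree, where $\alpha$ and $\beta$ are forms on $Y$ with coefficients in $P$. Then $d_Y\alpha=\partial_t\beta$ and $d_Y\beta=0$. With coefficients in $W'$, we obtain
$$d{\textstyle\int}\alpha=dt\wedge\alpha+{\textstyle\int}\partial_t\beta=\omega+\kappa(\beta).$$
By (2) and the Poincaré lemma for $W_0$, we have $\varepsilon(\beta)=\varepsilon(d_Y\gamma)$ for some $\gamma$. Thus $\kappa(\beta)=d\kappa(\gamma)$, and $\omega$ is exact. We take for $W_1$ the localization of $W'$ along a hypersurface containing its singularities and the poles of $W$. ∎

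**Lemma 4.3.** *Let $M$ be holonomic near $x$, with support in an analytic set $S$ of dimension $k$. Near $x$, there are a test $(D_1,N_1)$ with $\dim(S\cap D_1)<k$ and an injection $\mathcal O(*D_1)\to N_1$ such that*
$$\mathcal H^j(\operatorname{DR}M)_x\longrightarrow\mathcal H^j\bigl(\operatorname{DR}(M\otimes N_1)\bigr)_x$$
*is zero for all $j>-k$.*

*Proof.* Choose a map $q$ to a neighbourhood of $0\in\mathbb C^k$ which is finite on $S$, with $S\cap q^{-1}(0)=\{x\}$. We look for a test pulled back by $q$. By (2.1), we may replace $M$ by $q_\dagger M$, and so assume that $X$ is a neighbourhood of $x=0$ in $\mathbb C^k$.

Apply Lemma 4.2 to a localization of $M$. We obtain a hypersurface $D_1$ and connections $W=M(*D_1)\subset W_1$ on $(X,D_1)$ such that $M\to W_1$ kills the cohomology in question.

Let $N_1$ be the push-out of the inclusion $W^\vee\otimes W\to W^\vee\otimes W_1$ along the trace $W^\vee\otimes W\to\mathcal O(*D_1)$. The map $W\to W\otimes N_1=M\otimes N_1$ equals the composite
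$$W\longrightarrow W_1\longrightarrow W\otimes W^\vee\otimes W_1\longrightarrow W\otimes N_1,$$
where the middle arrow is given by $\operatorname{id}_W\in W\otimes W^\vee$. Hence it factors through $W_1$. ∎

### 4.3. Proof of Theorem 4.1

The claim is local. Throughout the proof, we consider only tests whose poles contain $H$, and systems need only be defined on these tests.

**Step 1.** *All $\theta^*_N$ vanish if and only if all $\theta^!_N$ vanish.*

Take $I_m$ for an equation of the poles of $N$, with $m$ large. Suppose that $\theta^!=0$. Then $\theta^*_{N\otimes I_m}$ kills $\operatorname{DR}P_m(M\otimes N)$, which contains $\operatorname{DR}T_*(M,N)$ by (B1). The map $T_*(M',N^\sigma)\to T_*(M',N^\sigma\otimes I_m)$ is injective, so $\theta^*_N=0$.

Suppose that $\theta^*=0$. Then $\theta^!_{N\otimes I_m}$ lands in the kernel of $T_!\to T_*$. By (B2), this kernel maps to zero in $T_!(M',N^\sigma)$. The map $T_!(M,N\otimes I_m)\to T_!(M,N)$ is surjective, so $\theta^!_N=0$.

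**Step 2.** *Reduction to pure modules of the same dimension.*

Call a module *pure of dimension $k$* if its support has dimension $k$, and it has locally no nonzero submodule or quotient with support of smaller dimension. Minimal extensions of flat bundles on $k$-dimensional strata are pure. By induction on the support, every holonomic module locally has a finite filtration with pure graded pieces.

A system can be restricted to a submodule of $M$. If the restriction is zero, the system descends to the quotient, because $T_\star$ and $\operatorname{DR}$ are exact. The dual statement holds for $M'$. So we may assume that $M$ and $M'$ are pure, of dimensions $k$ and $k'$.

If $k<k'$, choose a hypersurface $D'$ which contains $\operatorname{Supp}M$ and meets $\operatorname{Supp}M'$ in dimension $<k'$. Then $T_*(M,N(*D'))=0$. By purity, $T_*(M',N^\sigma)$ injects into $T_*(M',N^\sigma(*D'))$. Hence $\theta^*_N=0$.

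If $k>k'$, choose $D'$ with the roles exchanged. Then $T_!(M',N^\sigma(*D'))=0$, and $T_!(M,N(*D'))$ surjects onto $T_!(M,N)$. Hence $\theta^!_N=0$. In both cases, Step 1 finishes the proof.

**Step 3.** *The case $k=k'$.*

Let $Q_N$ be the image of $\theta^*_N$. It is supported on $D\cap\operatorname{Supp}(M\otimes N)$, which has dimension $<k$. Suppose that some $Q_N$ is nonzero. Let $d<k$ be the largest dimension of these supports over all tests, and take $N$ which attains it.

The kernel of $\theta^*_N$ is perverse, so its $\mathcal H^{1-d}$ is supported in dimension $<d$. Therefore, at a general point $x$ of a $d$-dimensional component of $\operatorname{Supp}Q_N$, the map
$$\mathcal H^{-d}\bigl(\operatorname{DR}(M\otimes N)\bigr)_x\longrightarrow\mathcal H^{-d}(Q_N)_x\ne0\tag{4.1}$$
is surjective.

Apply Lemma 4.3 to $M\otimes N$, with $S=\operatorname{Supp}M\cup\operatorname{Supp}M'$, and put $N'=N\otimes N_1$. The map $M'\otimes N^\sigma\to M'\otimes N'^\sigma$ is injective, by the purity of $M'$ and the flatness of $N_1^\sigma/\mathcal O(*D_1)$. Hence $Q_N\subset Q_{N'}$ near $x$.

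By the choice of $d$, the quotient $Q_{N'}/Q_N$ is supported in dimension $\le d$, so its $\mathcal H^{-d-1}$ vanishes. Thus $\mathcal H^{-d}(Q_N)_x$ injects into $\mathcal H^{-d}(Q_{N'})_x$. The composite of (4.1) with this injection is nonzero. But it factors through the map to $\mathcal H^{-d}(\operatorname{DR}(M\otimes N'))_x$, which is zero. This contradiction shows that $\theta^*=0$, and Step 1 applies. ∎

## 5. Admissible modules

### 5.1. Definition and formal properties

A pre-$K$-holonomic module $M$ is *admissible* if, for each $\sigma\in G$, there is a $\sigma$-system from $M$ to $M$ whose base is the action of $\sigma$. By Theorem 4.1, this system is unique. Since morphisms of perverse sheaves glue, admissibility is a local condition.

**Proposition 5.1.** *Admissibility is preserved by finite direct sums, subobjects, quotients, and $f^i_\dagger$ for proper $f$.*

*Proof.* The case of sums is clear. For a subobject $M_1\subset M$, the induced system from $M_1$ to $M/M_1$ has zero base. It vanishes by Theorem 4.1, so we obtain systems on $M_1$ and $M/M_1$.

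For the push-forward, take the maps ${}^p\mathcal H^iRf_*(\theta^\star_{f^*N})$. They form the required system, by (2.1) and $(f^*N)^\sigma=f^*(N^\sigma)$. ∎

**Lemma 5.2.** *Let $b:M\to M'$ be a $\mathcal D$-linear map of admissible modules which is rational off a hypersurface $H$. If $M'=M'(*H)$ or $M=M(!H)$, then $b$ is rational.*

*Proof.* Let $\theta$ and $\theta'$ be the $\sigma$-systems of $M$ and $M'$. By Theorem 4.1, the system $\eta=\theta'b-b\theta$ vanishes on the test $\mathcal O(*H)$. Its base factors through $\eta^*_{\mathcal O(*H)}$ in the first case, and through $\eta^!_{\mathcal O(*H)}$ in the second. So $\operatorname{DR}b$ commutes with $G$. ∎

### 5.2. Connections with a good $K$-structure

**Proposition 5.3.** *If $V$ has a good $K$-structure, then $V$ and $V_!$ are admissible.*

*Proof.* By (B1) and (B2), they are locally a subobject and a quotient of $(V\otimes I_m)_{\min}$. So it is enough to prove that $V_{\min}$ is admissible for every such $V$.

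Let $(D,N)$ be a test. Put $W=V\otimes N$, with the union of the two pole hypersurfaces as its poles. Then
$$T_*(V_{\min},N)=W_{\min}(*D)\subset W,\qquad T_!(V_{\min},N)=W_{\min}(!D)=W_!/R,$$
where $R=\operatorname{Ker}(W_!\to W)(!D)$. Now take $I_m$ for a local equation of $D$, with $m$ large. We claim:

- (i) $W_{\min}(*D)$ is the inverse image of $(W\otimes I_m)_{\min}$ under $W\to W\otimes I_m$.
- (ii) $R$ is the image in $W_!$ of $\operatorname{Ker}\bigl((W\otimes I_m)_!\to W\otimes I_m\bigr)$.

Both claims are clear off $D$. Since $(W\otimes I_m)_{\min}=P_m(W_{\min})$, (B1) gives the inclusion $\subset$ in (i), and (B2) gives the inclusion $\supset$ in (ii). They are equalities, because $W/W_{\min}(*D)$ has no nonzero submodule supported on $D$, and $R$ has no such quotient.

The same descriptions hold for $W^\sigma=V\otimes N^\sigma$. By Lemma 3.3, all maps occurring in them commute with $c$. Hence $c_W$ and $c_{W!}$ induce maps $\theta^*_N$ and $\theta^!_N$ on the subobject and on the quotient. Again by Lemma 3.3, these form a $\sigma$-system. Its base is the action of $\sigma$. ∎

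### 5.3. Cells

**Proposition 5.4.** *Every cell $(\nu,H,V)$ of an admissible module $M$ is a $K$-cell.*

*Proof.* After shrinking $X$, choose a map $q$ to a polydisc $B\subset\mathbb C^k$ which is finite on $\nu(Z)$, and put $p=q\nu$. Take a hypersurface $E\subset B$ containing $p(\nu^{-1}H)$, off which $p$ is a finite covering. Then $W=p_*V(*E)$ is a connection on $(B,E)$ with an induced $K$-structure.

Consider the test $N=q^*(W^\vee)(*H)$. By (2.1), the push-forward of $\theta^*_N$ is a $\sigma$-linear map
$$\operatorname{DR}(W\otimes W^\vee)\longrightarrow\operatorname{DR}\bigl(W\otimes(W^\sigma)^\vee\bigr).$$
Off $E$, it equals $\sigma\otimes\iota$. On $\mathcal H^{-k}$, it therefore sends $\operatorname{id}_W$ to a morphism of connections $W^\sigma\to W$ which extends $u_\sigma$.

The evaluation map $p^*W\to V(*p^{-1}E)$ is surjective and respects the $K$-structures. Hence the map $u_\sigma$ for $V$ is also meromorphic along $p^{-1}E$. It is holomorphic off $\nu^{-1}H$, so it is a morphism $V^\sigma\to V$. By Lemma 3.2, the $K$-structure of $V$ is good.

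Now $\nu_\dagger V_!$ and $\nu_\dagger V$ are admissible, by Propositions 5.3 and 5.1. The maps $\nu_\dagger V_!\to M\to\nu_\dagger V$ are rational off $H$, hence rational by Lemma 5.2. ∎

### 5.4. Comparison

**Theorem 5.5.** *A pre-$K$-holonomic module is $K$-holonomic if and only if it is admissible.*

*Proof.* We argue locally, by induction on the dimension of the support. In dimension $0$, the module is pushed forward from a point, and both conditions hold.

For any $K$-cell, $\Xi$ is a subobject of $\nu_\dagger(V\otimes\nu^*I_{m+1})_!$. So it is admissible, by Propositions 5.3 and 5.1.

If $M$ is admissible, every cell is a $K$-cell by Proposition 5.4. The subquotient $\phi_gM$ of $\Xi\oplus M$ is admissible, hence $K$-holonomic by induction. This is condition (a) of §2.5.

If $M$ is $K$-holonomic, take a cell as in condition (b). By induction, $\phi_gM$ is admissible. Hence so is the subquotient $M$ of $\Xi\oplus\phi_gM$. ∎

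## 6. Functoriality properties

### 6.1. Dévissage

We call $\nu_\dagger V$ *elementary* if $\nu$ and $V$ are as in a cell and $V$ has a good $K$-structure.

**Lemma 6.1.** *Consider germs of $K$-holonomic modules supported in a fixed analytic set. Let $\mathcal C$ be a class of them which contains the elementary ones, and is closed under isomorphisms, finite direct sums, kernels and cokernels. Then $\mathcal C$ contains them all.*

*Proof.* We use induction on the dimension of the support. Modules supported at a point are elementary.

Take a $K$-cell of $M$. The quotient of the elementary module $\nu_\dagger(V\otimes\nu^*I_m)$ by $P_m(M)$ is $K$-holonomic by §5, and has smaller support. So $P_m(M)\in\mathcal C$, and (B2) gives $\nu_\dagger V_!\in\mathcal C$. The same argument applies to $V\otimes\nu^*I_{m+1}$, whence $\Xi\in\mathcal C$. Finally, $\phi_gM\in\mathcal C$ by induction, and (2.2) gives $M\in\mathcal C$. ∎

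In particular, a $K$-holonomic module is locally a subquotient of a finite sum of elementary modules.

### 6.2. Proof of Theorem 1.1

Theorem 5.5 and Propositions 5.1 and 5.3 give (2), (3), and the part of (1) concerning sums, subobjects and quotients.

Duality and external product are exact, so it is enough to treat them for elementary modules. By Lemma 3.3, we have isomorphisms of pre-$K$-holonomic modules
$$\mathbf D\nu_\dagger V\simeq\nu_\dagger(V^\vee)_!,\qquad\nu_\dagger V\boxtimes\nu'_\dagger V'\simeq(\nu\times\nu')_\dagger(V\boxtimes V').$$
The right-hand sides are $K$-holonomic by (2) and (3).

In (4), Lemma 5.2 gives the uniqueness, the functoriality, and the rationality of $M\to M(*D)$. Hence existence is a local question. Moreover, the class of $M$ for which it holds is closed under sums, kernels and cokernels. This class contains each elementary module $\nu_\dagger V'$, because $\nu_\dagger V'\otimes V=\nu_\dagger(V'\otimes\nu^*V)$. We conclude by Lemma 6.1. ∎

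**Remark 6.2.** In [M2, §8.1], $K$-holonomicity is also proved for some auxiliary modules built from $V(!D_1)$, where $V$ is good and $D_1\subset D$. We have not needed them, but these statements follow too. The structure put on $V(!D_1)$ there is functorial in $V$ and compatible with $V(!D_1)\to V$. So (B2) exhibits $V(!D_1)$ as a subquotient of $V\otimes I_m$. The other modules are, by construction, locally subquotients of sums of push-forwards of these.

## 7. Derived category in the algebraic case

We prove Theorem 1.2 by the method of [B1] and [Sai2].

### 7.1. Standard exact functors

Let $X$ be smooth and quasi-projective. Let $\overline X$ be a smooth projective completion whose boundary $\partial$ is a hypersurface. By definition, $\operatorname{Hol}(X,K)$ consists of the $K$-holonomic modules on $\overline X$ with $M=M(*\partial)$. By Lemma 5.2, a $\mathcal D$-linear map between them is rational once it is rational on $X$.

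Let $f:\overline Z\to\overline X$ extend a closed immersion $Z\to X$. By Kashiwara's equivalence and the preceding remark, $f_\dagger$ embeds $\operatorname{Hol}(Z,K)$ fully faithfully in the category $\operatorname{Hol}_Z(X,K)$ of objects supported on $Z$.

It is also essentially surjective. By uniqueness, this is local on $\overline X$. Apply Lemma 6.1 to the germs $M$ supported on $f(\overline Z)$ for which $M(*\partial)$ is such a push-forward. An elementary module $\nu_\dagger V$ belongs to this class. Indeed, discard the components on which $V(*\nu^{-1}\partial)$ is zero; then $\nu$ factors through $f$ after a modification over $\partial$.

The case $Z=X$ shows that $\operatorname{Hol}(X,K)$ does not depend on the completion. Theorem 1.1 now provides the exact functors $\mathbf D$, $\boxtimes$, $(*H)$ and $(!H)$. It also provides $\Xi$ and $\phi_g$ for any regular function $g$.

### 7.2. Supports

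For closed $Z\subset X$, the category $D^b\operatorname{Hol}_Z(X,K)$ is equivalent to the full subcategory of $D^b\operatorname{Hol}(X,K)$ of complexes with cohomology supported on $Z$.

To see this, it is enough to compare the groups $\operatorname{Ext}^i$. Resolving the second argument by the Čech complex of an affine cover reduces us to affine $X$. Suppose that a complex $M$ has cohomology supported on $g=0$. By §2.2, the functorial maps $M\leftarrow E_g\to\phi_gM$ are quasi-isomorphisms, and the terms of $\phi_gM$ are supported on $g=0$. Applying $\phi_g$ successively for equations of $Z$ therefore gives a quasi-inverse.

### 7.3. Push-forward and pull back

Let $f:X\to Y$ be a morphism, extended to completions. Cover $X$ by the complements of finitely many hyperplane sections of $\overline X$. Let $f_I$ be the restrictions of $f$ to their intersections. These morphisms are affine, so Theorem 1.1 gives right exact functors
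$$H^0f_{I*}:\operatorname{Hol}(X,K)\longrightarrow\operatorname{Hol}(Y,K).$$
For a general hyperplane section $H$, the module $M(!H)$ surjects onto $M$ and is acyclic for all $f_{I*}$ [B1, §3.3]. Hence the Čech complex of the functors $H^0f_{I*}$ has a left derived functor on the bounded derived categories. We take it as $f_*$.

For $f^!$, choose hypersurfaces $H_a$ of $X\times Y$ whose intersection is the graph of $f$. For a complex $M$ on $Y$, put $M_1=\mathcal O_X\boxtimes M[\dim X]$. The total complex of
$$M_1\longrightarrow\bigoplus_aM_1(*H_a)\longrightarrow\bigoplus_{a<b}M_1\bigl(*(H_a\cup H_b)\bigr)\longrightarrow\cdots$$
has cohomology supported on the graph. By §7.1 and §7.2, it defines $f^!M$ in $D^b\operatorname{Hol}(X,K)$.

Finally, with $\delta$ the diagonal, we put
$$f_!=\mathbf Df_*\mathbf D,\qquad f^*=\mathbf Df^!\mathbf D,$$
$$M\otimes M'=\delta^*(M\boxtimes M'),\qquad R\mathcal Hom(M,M')=\delta^!(\mathbf DM\boxtimes M').$$
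After forgetting the $K$-structures, these are the usual constructions of the same functors for holonomic modules [B1, §3]. This proves Theorem 1.2. ∎
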